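\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rk}{\medskip\noindent\textbf{Remark:} }

\begin{document}
\begin{center}
\textbf{\large\textsf{Non-reversible random walks in random environment\\ on trees and multiplicative chaos}}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

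{\small\noindent\textbf{Abstract:}
We consider walks with bounded jumps in an independent, uniformly elliptic random environment on a regular coloured tree, in other words random strings in a random environment. In general these walks are not reversible and their invariant measure has no product form. We classify them completely, critical case included, as transient, null recurrent or ergodic. The classifying parameter is built from the stationary measures of the walk on finite trees, and transience can always be detected on one finite tree. We also find the order of the maximal displacement in every regime. It is linear as soon as the walk is transient, and it is $n^{1-1/\kappa+o(1)}$, $(\log n)^3$ or $\log n$ otherwise. Such a phase diagram was known for nearest neighbour walks, through reversibility. The proof shows that the invariant measure of a recurrent walk is a multiplicative chaos up to a bounded factor per cut, and that the walk is comparable with the corresponding electrical network. As a corollary, all i.i.d.\ uniformly elliptic walks with bounded jumps on a non-abelian free group have positive speed.\par}

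\section{Introduction}
\subsection{Notations}

Fix $d\geq2$ and let $\V$ be the tree of finite words on $\{1,\ldots,d\}$, rooted at the empty word $\emptyset$. We write $|v|$ for the length, or level, of $v$, $v|_k$ for its prefix of length $k$, and $\hat v$ for its parent. The relation $u\leq v$ means that $u$ is a prefix of $v$, and $u\wedge v$ is the longest common prefix. Put
\[\V_n=\{v:|v|=n\},\qquad \B_n=\{v:|v|\leq n\},\qquad \V(u)=\{v:v\geq u\}.\]
The last set is the \emph{cone} of $u$. A \emph{subtree} is any connected subset of $\V$.

Each vertex has a colour $\chi(v)$ in a finite set. The root colour is arbitrary, and $\chi(vi)$ is a fixed function of $\chi(v)$ and $i$. We assume that the colouring is regular: there is $N_0$ such that, whatever the root colour, all colours occur in $\V_{N_0}$. The main example is the colouring of a word by its last few letters.

\subsection{Random strings in a random environment}

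Fix $L\geq1$ and $\epsilon>0$. A \emph{move} is a pair $(j,w)$, with $j\geq0$, $w\in\V$ and $j+|w|\leq L$. It acts on a word by erasing its last $j$ letters one at a time and then appending the letters of $w$. The words so visited form the \emph{route} of the move. The $d+1$ moves with $j+|w|=1$ are called \emph{elementary}.

An environment assigns to every vertex $v$ a probability vector $\omega_v$ on the set of moves. Our only assumptions are the following.
\begin{itemize}
\item The $\omega_v$ are independent, and the law of $\omega_v$ depends only on $\chi(v)$.
\item Each $\omega_v$ gives mass at least $\epsilon$ to each elementary move.
\end{itemize}
When the walk $(X_n)$ is at $v$, it draws a move from $\omega_v$ and performs it. If $j>|v|$, the move is cancelled and the walk stays at $v$. Let $p$ be the resulting transition kernel. For a subtree $U$, let $p^U$ be the kernel on $U$ obtained by also cancelling all moves whose route leaves $U$. Thus $p^{\V(u)}$ is a copy of $p$ with root colour $\chi(u)$.

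The law of the environment is $\PP$, or $\PP_a$ when the root colour $a$ matters. The law of the walk from $v$ in a fixed environment is $P_v$, and $\mathbf P=\E P_\emptyset$ is the annealed law. We denote by $T_v$ the hitting time of $v$, by $T^+$ the first return time to the root, and we put $\tau_n=\inf\{t:|X_t|\geq n\}$. \emph{Ergodic} means positive recurrent.

The letter $K$ stands for constants depending only on $(d,L,\epsilon,N_0)$, and $A\asymp B$ means $K^{-1}B\leq A\leq KB$. Positive constants $c,C$ may also depend on the law of the environment and on parameters already fixed. All of them may change from line to line.

\subsection{Multiplicative chaos}

If $L=1$, the walk is reversible. Up to a bounded factor, its invariant measure at $v$ is the product of the independent ratios $p(u,ui)/p(u,\hat u)$ met on the way from the root to $v$. The sum of these products over $\V_n$ is a multiplicative chaos process in the sense of \cite{KP}.

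If $L\geq2$, a jump may be possible while the opposite jump is not, and the product formula is lost. Even the ratio of the invariant masses of two neighbours depends in general on the environment in the whole tree. We therefore start from finite trees. Let $\pi_n$ be the invariant measure of the finite chain $p^{\B_n}$, normalised by $\pi_n(\emptyset)=1$, and define
\begin{equation}\label{eq:def}
f_n(x)=\E\sum_{v\in\V_n}\pi_n(v)^x,\qquad
\rho(x)=\liminf_{n\to\infty}f_n(x)^{1/n},\qquad
\lambda=\inf_{x\in[0,1]}\rho(x).
\end{equation}
When $L=1$ and the colour is the last letter, $\rho(x)$ is the largest eigenvalue of the matrix of moments used in \cite{MP}.

\subsection{Models covered and main results}
\subsubsection{Walks with bounded jumps on a coloured tree}

The nearest neighbour case is well understood. Lyons and Pemantle \cite{LP} found the recurrence criterion. Menshikov and Petritis \cite{MP} related it to multiplicative chaos and treated coloured trees for $\lambda\neq1$; see also \cite{MPV} and the reversible matrix model of \cite{MPP}. Without colours, the critical case is analysed in \cite{MP,F}, the displacement of recurrent walks in \cite{HS1,HS2,FHS}, and the speed of transient walks in \cite{A}.

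In \cite{MP} the coloured model is presented as a reversible simplification of the problem of random strings. Non-reversible strings were classified by Gairat, Malyshev, Menshikov and Pelikh \cite{GMMP} in the absence of disorder, and by Comets, Menshikov and Popov \cite{CMP} for a disorder indexed by the length of the string. On the line and on strips, the passage from nearest neighbour steps to bounded jumps is due to Key \cite{K} and to Bolthausen and Goldsheid \cite{BG}. We know of no corresponding result on a tree whose vertices carry independent environments. Our main theorem provides it.

\begin{theo}\label{th:class}
Let $\rho$ and $\lambda$ be given by \eqref{eq:def}.
\begin{enumerate}
\item If $\lambda<1$, the walk is almost surely ergodic.
\item If $\lambda>1$, the walk is almost surely transient.
\item If $\lambda=1$, then $\rho$ is differentiable at $1$. The walk is almost surely null recurrent if $\rho'(1)\leq0$, and almost surely ergodic if $\rho'(1)>0$.
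\end{enumerate}
\end{theo}

Like a Lyapunov exponent, $\rho$ is not given by a closed formula. The criterion is nevertheless effective, because $f_n$ involves only finitely many $\omega_v$.

\begin{theo}\label{th:finite}
There is a constant $K_0=K_0(d,L,\epsilon,N_0)$ such that the walk is almost surely transient if and only if
\[\min_{x\in[0,1]}f_n(x)>K_0\quad\text{for some }n.\]
In the opposite case, $K_0^{-1}\rho(x)^n\leq f_n(x)\leq K_0\,\rho(x)^n$ for all $n$ and all $x\in[0,3]$.
\end{theo}

In particular, for fixed $d,L,\epsilon$ and a fixed colouring, transience is an open condition on the law of the environment. The function $\rho$ also governs the maximal displacement $X_n^*=\max_{k\leq n}|X_k|$.

\begin{theo}\label{th:displ}
The following asymptotics hold $\mathbf P$-almost surely.
\begin{enumerate}
\item If $\lambda<1$, then $X_n^*/\log n\to1/|\gamma|$, where $\gamma=\min_{x\in]0,1]}x^{-1}\log\rho(x)<0$.
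\item If $\lambda=1$ and $\rho'(1)\geq0$, then $c(\log n)^3\leq X_n^*\leq C(\log n)^3$ for all large $n$.
\item If $\lambda=1$ and $\rho'(1)<0$, then $X_n^*=n^{1-1/\kappa+o(1)}$, where $\kappa=\max\{x\in[1,2]:\rho(x)\leq1\}>1$.
\item If $\lambda>1$, then $|X_n|/n$ converges to a constant $\mathsf v>0$.
\end{enumerate}
In the last case, $(|X_n|-n\mathsf v)/\sqrt n$ converges in law under $\mathbf P$ to a non-degenerate centred Gaussian variable.
\end{theo}

\Rk Uniform ellipticity is assumed in \cite{HS1} but not in \cite{LP,MP}, so our theorems do not contain the nearest neighbour results for unbounded ratios. For $L=1$ without colours, the exact constant in assertion 2 is known \cite{FHS}.

\subsubsection{Walks on free groups}

Let $\mathbb F$ be a free group of finite rank at least $2$, with its usual word length. Let $(\omega_y)_{y\in\mathbb F}$ be i.i.d.\ probability vectors on the ball of radius $L$, giving mass at least $\epsilon$ to the generators and to their inverses. The walk jumps from $y$ to $yh$ with probability $\omega_y(h)$.

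\begin{coro}\label{co:free}
Every such walk has a positive deterministic speed, and $|X_n|$ satisfies a non-degenerate annealed central limit theorem.
\end{coro}

For $L=1$ this is due to Athreya, Bandyopadhyay, Dasgupta and Sahasrabudhe \cite{ABDS}.

\medskip
The proofs go from the type of the walk to the value of $\lambda$. Section \ref{s:trans} shows that a transient walk is ballistic and has $\lambda>1$. For a recurrent walk, section \ref{s:tech} builds a substitute for the chaos, and section \ref{s:proof} uses it to complete the classification. Section \ref{s:displ} deals with displacement and with free groups.

Several tools are adapted from earlier work. Regeneration times follow \cite{LPP,SZ}. The comparison of capacities under a sector condition is that of Gaudilli\`ere and Landim \cite{GL}. Loss of memory across successive cuts of a tree goes back to Derriennic \cite{D}. Size-biased rays come from \cite{KP,Ly}, and the coupling in lemma \ref{l:curv} is of the kind used in \cite{BFG}. Once the chaos is available, we follow the nearest neighbour picture of \cite{LP,HS1,HS2,FHS}, with arguments arranged so as to need no exact martingale or recursion.

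\section{The dichotomy and the transient case}\label{s:trans}
\subsection{Cutting the tree}

Call a stochastic kernel $q$ on a subtree \emph{admissible} if its jumps have length at most $2L$ and $q(u,v)\geq\epsilon^2$ for all neighbours $u,v$. Each $p^U$ is admissible. If $p^U$ is recurrent, it has an invariant measure $\pi^U$, unique up to a factor, and the ratio of its values at two neighbours lies in $[\epsilon,1/\epsilon]$. The time reversal of $p^U$ is then recurrent and admissible as well.

\begin{lemm}\label{l:pert}
Let $q,q'$ be admissible kernels on the same subtree which differ in finitely many rows, and let $\delta=\sum_{z,w}|q(z,w)-q'(z,w)|$. If $q$ is recurrent, so is $q'$, and their invariant measures satisfy, for all $u,v$,
\[\Big|\log\frac{\pi'(v)}{\pi'(u)}-\log\frac{\pi(v)}{\pi(u)}\Big|\leq K\delta.\]
\end{lemm}

\begin{proof}
We may assume that only the row $z$ changes. Recurrence means that $z$ is hit from every other vertex, which does not involve this row. Let $G_z(w,y)$ be the mean number of visits to $y$ before $T_z$, starting from $w$. It is the same for both kernels, and for $y\neq z$,
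\[\frac{\pi(y)}{\pi(z)}=\sum_{w\neq z}q(z,w)G_z(w,y)\]
is the mean number of visits to $y$ during an excursion from $z$. If $\dist(z,w)\leq2L$, this excursion begins by following the geodesic to $w$ with probability at least $\epsilon^{4L}$. Hence
\begin{equation}\label{eq:green}
G_z(w,y)\leq\epsilon^{-4L}\pi(y)/\pi(z).
\end{equation}
It follows that $\pi'(y)/\pi'(z)\leq(1+\epsilon^{-4L}\delta)\,\pi(y)/\pi(z)$. The same holds with the two kernels exchanged.
\end{proof}

\begin{lemm}\label{l:cut}
Delete $k<\infty$ edges from a subtree $U$. Then $p^U$ is recurrent if and only if $p^{U'}$ is recurrent for every remaining component $U'$. In that case, for $u,v\in U'$,
\[\Big|\log\frac{\pi^{U'}(v)}{\pi^{U'}(u)}-\log\frac{\pi^{U}(v)}{\pi^{U}(u)}\Big|\leq Kk.\]
\end{lemm}

\begin{proof}
In $p^U$, cancel the non-elementary moves whose route uses one of the $k$ edges. This changes at most $Kk$ rows, so lemma \ref{l:pert} allows us to replace $p^U$ by the new kernel $q$. When the $q$-chain leaves $U'$, it can come back only at the vertex it left from. So if $q$ is recurrent, the $q$-chain watched on $U'$ has kernel $p^{U'}$. This kernel is then recurrent, and its invariant measure is the restriction of that of $q$. If $q$ is transient, the chain eventually stays in one component $U'$ and away from the $k$ edges, so that $p^{U'}$ is transient.
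\end{proof}

\begin{coro}\label{co:01}
Either the walk is almost surely recurrent for all root colours, or it is almost surely transient for all root colours.
\end{coro}

\begin{proof}
For each $n$, the kernel $p$ is recurrent if and only if all $p^{\V(u)}$, $u\in\V_n$, are. Recurrence is thus a tail event. If it has probability one for one root colour, the choice $n=N_0$ shows that it has probability one for all of them.
\end{proof}

\subsection{Transience forces $\lambda>1$}

In the rest of this section the walk is assumed to be almost surely transient. Let $s(u)$ be the $P_u$-probability that no move ever tries to leave $\V(u)$, even in the middle of its route. It depends only on the environment in $\V(u)$. It is almost surely positive: by transience of $p^{\V(u)}$, there is a vertex from which the first $L$ levels of the cone can be avoided for ever, and this vertex can be reached by elementary moves.

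Put $\eta=(2de)^{-2}$ and choose $s_0>0$ with $\PP_a(s(\emptyset)<s_0)\leq\eta$ for all $a$. Call $u$ \emph{good} if $s(u)\geq s_0$. Vertices with disjoint cones are good independently of each other.

\begin{lemm}\label{l:back}
For all $n\geq2$,
\[\PP\Big(\sup_{|v|\geq n}P_v(T_\emptyset<\infty)>Ce^{-cn}\Big)\leq e^{-n}
\qquad\text{and}\qquad
\mathbf P(\tau_n>n^C)\leq Ce^{-cn}.\]
\end{lemm}

\begin{proof}
Assign to each $u\neq\emptyset$ a sibling $u^*$. Given $v$ with $|v|\geq n$, call $k\in\{1,\ldots,n\}$ good if $(v|_k)^*$ is good. These $n$ vertices have disjoint cones. So, outside an event of probability at most $d^n2^n\eta^{n/2}=e^{-n}$, every such $v$ has at least $n/2$ good indices.

Start the walk at $v$ and let $\sigma_k$ be its exit time from $\V(v|_k)$. Let $k>L$ be good. At time $\sigma_k$ the walk is within distance $L$ of $v|_k$, hence still in $\V(v|_{k-L})$. With probability at least $\epsilon^{L+2}s_0$ it then follows the geodesic to $(v|_k)^*$ and stays in the cone of that vertex, in which case $\sigma_{k-L}=\infty$. There are at least $n/(2L)-1$ good indices $k>L$ at mutual distances at least $L$. The strong Markov property gives the first estimate.

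Now let $k=\lceil\log_dn\rceil$. Outside an event of probability at most $d^n\eta^n\leq e^{-n}$, every vertex of $\B_{n-1}$ has a good descendant $k$ levels further from the root. At each visit to a level $j<n$, the walk then has probability at least $\epsilon^ks_0\geq n^{-C}$ of never returning to that level. The time spent at each of these $n$ levels is dominated by a geometric variable of mean $n^C$. The second estimate follows, with a larger $C$.
\end{proof}

\begin{prop}\label{p:trans}
If the walk is transient, then $\min_{x\in[0,1]}f_n(x)\geq e^{cn}$ for all large $n$. In particular $\lambda>1$.
\end{prop}

\begin{proof}
Let $B=\B_n\setminus\B_{n-L}$. On $\B_{n-L}$ the kernels $p^{\B_n}$ and $p$ have the same rows, and neither chain can jump over $B$. In equilibrium, the chain $p^{\B_n}$ crosses from $\emptyset$ to $B$ as often as from $B$ to $\emptyset$. Therefore
\[0<P_\emptyset(T^+=\infty)\leq\pi_n(B)\sup_{|v|\geq n-2L}P_v(T_\emptyset<\infty).\]
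Since $\pi_n(B)\leq K\pi_n(\V_n)$, lemma \ref{l:back} gives $\PP(\pi_n(\V_n)\geq e^{cn})\geq1/2$ for large $n$. For $x\in[0,1]$ we obtain $f_n(x)\geq\E[\pi_n(\V_n)^x]\geq e^{cnx}/2$. For $x$ near $0$ we use instead $f_n(x)\geq(d\epsilon^x)^n$.
\end{proof}

\subsection{Transience forces positive speed}

\begin{prop}\label{p:speed}
If the walk is transient, it satisfies the law of large numbers and the central limit theorem stated in theorem \ref{th:displ}.
\end{prop}

\begin{proof}
Let $D$ be the first time a move is cancelled, so that $\mathbf P(D=\infty)=\E s(\emptyset)\geq c$. Cancellations occur only at levels less than $L$, from which the root is reached with probability at least $\epsilon^L$. By lemma \ref{l:back},
\begin{equation}\label{eq:fail}
\mathbf P(\tau_n\leq D<\infty)\leq Ce^{-cn}.
\end{equation}
Call $t\geq1$ a record time if $|X_t|>|X_r|$ for all $r<t$, and a regeneration time if moreover no later route leaves $\V(X_t)$. Let $t_1<t_2<\cdots$ be the regeneration times.

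To find $t_1$, test the first record time. If a route leaves its cone, all record times met in between fail too, and we test the first record time from then on. At a record time $t$ the environment in $\V(X_t)$ has not been used. Under $\mathbf P$, given the past, each test thus succeeds with probability at least $c$, and the height gained in a failed test obeys \eqref{eq:fail}. Hence $|X_{t_1}|$ has an exponential tail. Since $\{t_1>n^C\}\subset\{|X_{t_1}|\geq n\}\cup\{\tau_n>n^C\}$, the time $t_1$ has moments of all orders.

The event $\{t_1=t\}$ is the intersection of an event determined by the first $t$ moves with the event that no later route leaves $\V(X_t)$. Given the first $t_1$ moves, the future walk seen from $X_{t_1}$ therefore has law $\mathbf P(\,\cdot\mid D=\infty)$ with root colour $\chi(X_{t_1})$. It follows that $(\chi(X_{t_k}))_k$ is a Markov chain. It is irreducible, since the walk may step to any child and regenerate at once.

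The returns of this chain to a fixed colour cut the trajectory into i.i.d.\ blocks, whose durations and heights are at least $1$ and have all moments. The limit theorems for renewal-reward processes give the result, with $\mathsf v$ equal to the mean height divided by the mean duration. A block may have duration equal to its height, and it may also contain a backward step. So height is not proportional to duration, and the variance is positive.
\end{proof}

\section{Technical results}\label{s:tech}

From now until the end of subsection \ref{ss:displ}, unless otherwise stated, the walk is almost surely recurrent and $\pi$ is its invariant measure with $\pi(\emptyset)=1$.

\subsection{Comparison with an electrical network}

Give the edge $\{\hat v,v\}$ the conductance $\pi(v)$. For finitely supported functions put $\nabla h(v)=h(v)-h(\hat v)$ and
\[\cD(h)=\sum_{v\neq\emptyset}\pi(v)(\nabla h(v))^2,\qquad
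\cE(\varphi,h)=\sum_{u,v}\pi(u)p(u,v)\big(\varphi(u)-\varphi(v)\big)h(u).\]
The effective conductance $\cC_n$ is the minimum of $\cD(h)$ over the functions $h$ equal to $1$ at the root and to $0$ outside $\B_{n-1}$. Invariance of $\pi$ gives
\begin{equation}\label{eq:coerc}
\cE(h,h)=\frac12\sum_{u,v}\pi(u)p(u,v)(h(u)-h(v))^2\geq\frac\epsilon2\,\cD(h).
\end{equation}

\begin{lemm}\label{l:elec}
The escape probability $\beta_n=P_\emptyset(\tau_n<T^+)$ satisfies $\beta_n\asymp\cC_n$.
\end{lemm}

\begin{proof}
Let $1_w$ be the indicator function of $\V(w)$. Expanding $\varphi(u)-\varphi(v)$ along the geodesic,
\[\cE(\varphi,h)=\sum_{w\neq\emptyset}\nabla\varphi(w)\sum_{u,v}\pi(u)p(u,v)\big(1_w(u)-1_w(v)\big)h(u).\]
The inner sum involves only vertices within distance $L$ of $w$. It vanishes for constant $h$, because an excursion from the root leaves $\V(w)$ as many times as it enters it. We may thus replace $h(u)$ by $h(u)-h(w)$. As $\pi$ takes comparable values at nearby vertices, the Cauchy--Schwarz inequality yields the sector condition
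\[\cE(\varphi,h)^2\leq K\,\cD(\varphi)\,\cD(h).\]
Take $\varphi(v)=P_v(T_\emptyset<\tau_n)$. Then $\cE(\varphi,h)=\beta_n$ for every $h$ allowed in the definition of $\cC_n$. With $h=\varphi$ we get $\beta_n\geq\frac\epsilon2\cD(\varphi)\geq\frac\epsilon2\cC_n$. With the minimiser we get $\beta_n^2\leq K\beta_n\cC_n$.
\end{proof}

Let $R(u)=\sum_{\emptyset<w\leq u}1/\pi(w)$. For a measure $\mu$ on $\V_n$, of total mass $|\mu|$, put
\[I(\mu)=\sum_{v,v'}\mu(v)\mu(v')R(v\wedge v')=\sum_{u\neq\emptyset}\frac{\mu(\V(u))^2}{\pi(u)}.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:flow}
\Big(\sum_v\mu(v)\big(h(\emptyset)-h(v)\big)\Big)^2\leq I(\mu)\,\cD(h),
\qquad\text{and so}\qquad\cC_n\geq\frac{|\mu|^2}{I(\mu)}.
\end{equation}

\subsection{A chaos up to bounded factors}

Put $\xi[u;u]=1$ and, for $u<v$,
\[\xi[u;v]=\frac{\pi^U(\hat v)}{\pi^U(u)}\quad\text{with }U=\V(u)\setminus\V(v).\]
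We abbreviate $\xi[\emptyset;v]$ to $\xi[v]$. The variable $\xi[u;v]$ depends only on the environment in $\V(u)\setminus\V(v)$. In particular, $\xi[u]$ is independent of the environment in $\V(u)$. By lemma \ref{l:cut},
\begin{equation}\label{eq:quasi}
\xi[u;v]\asymp\frac{\pi(v)}{\pi(u)}\qquad\text{and}\qquad
\xi[u;w]\asymp\xi[u;v]\,\xi[v;w]\qquad(u\leq v\leq w).
\end{equation}

Exponents $x,y$ will always be taken in $[-1,3]$. Let $F_n^a(x)=\E_a\sum_{v\in\V_n}\xi[v]^x$. For any colours $a,a'$, regularity and \eqref{eq:quasi} give $F_n^{a'}\leq KF^a_{n+N_0}\leq KF_n^a$. Independence then gives $F^a_{n+k}\asymp F^a_nF^a_k$. By sub- and supermultiplicativity, there is a convex function $g$, the same for all colours, such that
\begin{equation}\label{eq:g}
F_n^a(x)\asymp e^{ng(x)},\qquad g(0)=\log d.
\end{equation}
We shall see in subsection \ref{ss:finite} that $g=\log\rho$.

We next show that the error in \eqref{eq:quasi} depends very little on distant parts of the path. A \emph{half-tree} of $U$ is one of the two components left by deleting an edge. Its \emph{apex} is the endpoint of that edge which it contains.

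\begin{lemm}\label{l:holder}
There is $\theta=\theta(L,\epsilon)<1$ with the following property. Let $q$ be a recurrent admissible kernel on $U$, and let $\HH\supset\HH'$ be half-trees whose apexes are at distance $k$. If $h$ is bounded on $\HH$ and $q$-harmonic at all vertices of $\HH$ at distance at least $2L$ from its apex, then $\osc_{\HH'}h\leq K\theta^k\sup_\HH|h|$.
\end{lemm}

\begin{proof}
Let $\HH=\HH_0\supset\cdots\supset\HH_k=\HH'$ be the intermediate half-trees, and let $j\geq2L$. Start the chain in $\HH_j$ and stop it when it hits the apex of $\HH_j$ or leaves $\HH_j$. By recurrence it stops, and it does so in $\HH_{j-2L}$. It cannot leave without first coming within distance $2L$ of the apex, so it stops at the apex with probability at least $\epsilon^{4L}$. Optional stopping gives $\osc_{\HH_j}h\leq(1-\epsilon^{4L})\osc_{\HH_{j-2L}}h$, and we iterate.
\end{proof}

\begin{lemm}\label{l:four}
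If $u\leq u'\leq v'\leq v$ and $k=|v'|-|u'|$, then
\[\Big|\log\frac{\xi[u;v]\,\xi[u';v']}{\xi[u;v']\,\xi[u';v]}\Big|\leq K\theta^{k/2}.\]
\end{lemm}

\begin{proof}
Suppose that $p^U$ is recurrent and $U'$ is a half-tree of $U$. Normalise $h=\pi^{U'}/\pi^U$ to be $1$ at some vertex. Then $h\asymp1$ on $U'$ by lemma \ref{l:cut}. The kernels $p^U$ and $p^{U'}$ have the same rows at distance at least $L$ from the apex. So, at distance at least $2L$, the function $h$ is harmonic for the time reversal of $p^U$. By lemma \ref{l:holder}, $\log h$ has oscillation at most $K\theta^j$ on any half-tree contained in $U'$ whose apex is at distance $j$ from that of $U'$.

By \eqref{eq:quasi} we may assume $k\geq4$. Let $z$ be a middle vertex of the path from $u'$ to $v'$. With $U=\V(u)\setminus\V(v)$, write
\[\log\xi[u;v]=\log\frac{\pi^U(\hat v)}{\pi^U(z)}+\log\frac{\pi^U(z)}{\pi^U(u)},\]
and split the three other logarithms in the same way. By the first paragraph, replacing $u$ by $u'$ changes a first term by at most $K\theta^{k/2}$, and replacing $v$ by $v'$ changes a second term by at most $K\theta^{k/2}$. The eight terms therefore cancel in pairs up to this error.
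\end{proof}

\subsection{Size-biased rays}

Let $(V_n)$ be a uniformly chosen infinite ray, independent of the environment, and let $\bar\PP_a$ be the joint law. The $j$-th \emph{slab} consists of the last letter of $V_j$ and of the environment in $\V(V_{j-1})\setminus\V(V_j)$, seen from $V_{j-1}$. Let $\cG_n$ be generated by the first $n$ slabs. Given $\cG_n$, the later slabs have law $\bar\PP_{\chi(V_n)}$. Put
\[S_{j,k}=\log\xi[V_j;V_k],\qquad S_k=S_{0,k},\qquad H_t=\inf\{k:S_k>t\}.\]
Then $S_{j,k}$ is a function of the slabs $j+1,\ldots,k$, and
\begin{equation}\label{eq:add}
|S_{j,k}|\leq K(k-j),\qquad|S_{i,k}-S_{i,j}-S_{j,k}|\leq K\qquad(i\leq j\leq k).
\end{equation}

Let $W_x(v)=\xi[v]^xe^{-|v|g(x)}$ and $\Lambda_n=d^nW_x(V_n)$. By \eqref{eq:quasi} and \eqref{eq:g}, the probability densities $\bar\E(\Lambda_N\mid\cG_n)/\bar\E\Lambda_N$, $N\geq n$, are all comparable with the bounded variable $\Lambda_n$. Take weak $L^2$ limits as $N\to\infty$ along a diagonal subsequence, and apply Kolmogorov's extension theorem. This gives a probability $\Q_x=\Q_{x,a}$ on sequences of slabs whose density on $\cG_n$ is $\asymp\Lambda_n$ for every $n$. We use the same symbol for its expectation.

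Since $\Lambda_{n+k}/\Lambda_n$ is comparable with $\Lambda_k$ evaluated on the slabs after $n$, we have a substitute for the Markov property. For every stopping time $T$, on $\{T<\infty\}$,
\begin{equation}\label{eq:markov}
\Q_x(\text{the slabs after }T\in\cdot\mid\cG_T)\asymp\Q_{x,\chi(V_T)}(\cdot).
\end{equation}
Comparing densities on each event $\{T=n\}$, we also get
\begin{equation}\label{eq:tilt}
\Q_x\big[e^{(y-x)S_T-T(g(y)-g(x))};\,T<\infty\big]\asymp\Q_y(T<\infty).
\end{equation}

Call a random function $\phi\geq0$ on $\V$ \emph{adapted} if $\phi(v)$ depends only on the environment outside $\V(v)$. For such a function,
\begin{equation}\label{eq:one}
\E\sum_{v\in\V_n}W_x(v)\phi(v)\asymp\Q_x[\phi(V_n)].
\end{equation}
For instance, the mean number of vertices at which $\xi[\cdot]$ first exceeds $e^t$ along a ray is $\asymp\Q_x[1/W_x(V_{H_t});H_t<\infty]$. Hence
\begin{equation}\label{eq:sup}
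\PP\big(\sup_v\xi[v]>e^t\big)\leq Ke^{-xt}\qquad\text{if }x>0\text{ and }g(x)\leq0.
\end{equation}

\begin{lemm}\label{l:two}
Let $\A\subset\V$ be a random set with adapted indicator function, which contains the ancestors of each of its elements. Let $\mu$ be the measure with weights $W_x$ on $\A\cap\V_n$. Then $\E|\mu|\asymp\Q_x(V_n\in\A)$ and, for adapted $\phi$,
\[\E\sum_{v,v'}\mu(v)\mu(v')\phi(v\wedge v')\leq K\sum_{k=0}^n\Q_x\big[W_x(V_k)\phi(V_k);\,V_k\in\A\big].\]
\end{lemm}

\begin{proof}
The first claim is \eqref{eq:one}. If $v\geq ui$ and $v'\geq ui'$ with $i\neq i'$, then $\xi[v]\xi[v']\asymp\xi[u]^2\xi[ui;v]\xi[ui';v']$. The three factors depend on the disjoint sets $\V\setminus\V(u)$, $\V(ui)$ and $\V(ui')$. Keep only the constraint $u\in\A$. By \eqref{eq:g}, the pairs with $v\wedge v'=u$ contribute at most $K\E[W_x(u)^2\phi(u);u\in\A]$. This bound also holds when $v=v'=u$. Sum over $u$ using \eqref{eq:one}.
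\end{proof}

\subsection{Estimates along a ray}

\begin{lemm}\label{l:curv}
The function $g(x)-Kx^2$ is concave for some $K$; in particular $g$ is differentiable on $]-1,3[$. Unless $g$ is affine, $g(x)-cx^2$ is convex for some $c>0$.
\end{lemm}

\begin{proof}
The second derivative of $\log F_N^a(x)$ is the variance of $S_N$ under the probability $\Q^N$ proportional to $e^{xS_N}\bar\PP_a$. It suffices to bound this variance, uniformly in $x$, above by $KN$ and, in the non-affine case, below by $cN$ for large $N$. Let $M_n=\Q^N[S_N\mid\cG_n]$. We claim that there are non-random numbers $m_n=m_n(N,x)$ such that
\begin{equation}\label{eq:mart}
|M_n-S_n-m_n|\leq K.
\end{equation}

Take two sequences of $n$ slabs and continue both according to $\Q^N$, one slab at a time. At time $j$, the law of the remaining slabs has density proportional to $e^{x(S_N-S_j)}$ with respect to $\bar\PP_{\chi(V_j)}$. In particular the law of the next slab has density at least $1/K$. If the two current colours differ, run the sequences independently for $N_0$ steps. The colours then agree with probability at least $1/K$. Suppose that the colours agree and that the last $k\geq0$ slabs coincide. By lemma \ref{l:four}, the logarithms of the two densities differ by at most $K\theta^{k/2}$. The next slabs can then be made equal with probability at least $\exp(-K\theta^{k/2})$.

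Each attempt at coupling thus lasts until time $N$ with probability at least $1/K$, and it breaks after exactly $k$ common slabs with probability at most $K\theta^{k/2}$. So the number $T$ of steps until the last disagreement has mean at most $K$. By \eqref{eq:add}, the two values of $S_N-S_n$ differ by at most $K(1+T)$. This proves \eqref{eq:mart}.

By \eqref{eq:add} and \eqref{eq:mart}, $M_{n+\ell}$ differs from $S_{n,n+\ell}$ by a $\cG_n$-measurable term and an error bounded by a constant $K_1$, whatever $\ell$. With $\ell=1$ we see that the martingale $(M_n)$ has bounded increments, which gives the upper bound.

If the essential oscillation of $S_\ell$ under some $\bar\PP_a$ stayed bounded along a sequence $\ell\to\infty$, then $g=\lim\ell^{-1}\log F_\ell^a$ would be affine. In the non-affine case we may therefore fix $\ell$ so that this oscillation exceeds $2K_1+2$ for every colour. Given $\cG_n$, the law of the next $\ell$ slabs has density at least $c$. So the conditional variance of $M_{n+\ell}$ is at least $c$. Summing over $n=0,\ell,2\ell,\ldots$ gives the lower bound.
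\end{proof}

\begin{lemm}\label{l:ray}
Let $x\in\,]-1,3[$.
\begin{enumerate}
\item $S_n/n\to g'(x)$, $\Q_x$-almost surely.
\item If $g(x)=g'(x)=0$, there is $A>1$ such that, for all large $m$ and for either sign,
\[\Q_x\Big(\pm S_m\geq\sqrt m,\ \max_{k\leq m}|S_k|\leq A\sqrt m\Big)\geq c.\]
\item If $g(x)=0$ and $g'(x)\leq0$, then $\sum_n\Q_x[e^{\delta S_n};\,n<H_b]<\infty$ for all $\delta,b>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:tilt}, $\Q_x[e^{tS_n}]\asymp e^{n(g(x+t)-g(x))}$. Assertion 1 follows from the Chernoff bound and the Borel--Cantelli lemma.

In assertion 2, $g$ is not affine because $g(0)>0$. By lemma \ref{l:curv}, for fixed $t$ and large $m$,
\[K^{-1}e^{ct^2}\leq\Q_x\big[e^{tS_m/\sqrt m}\big]\leq Ke^{Kt^2}.\]
Fix $t$ of the required sign, so large that the left side exceeds $2e^{|t|}$. The Paley--Zygmund inequality gives $\Q_x(\pm S_m\geq\sqrt m)\geq c$. Apply \eqref{eq:tilt} with $y=x\pm1/\sqrt m$ to the first $k\leq m$ at which $\pm S_k>A\sqrt m$. This gives $\Q_x(\max_{k\leq m}|S_k|>A\sqrt m)\leq Ke^{-A}$, and it remains to take $A$ large.

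In assertion 3 we may assume that $\delta$ is small, since $S_n\leq b$ for $n<H_b$. If $g'(x)<0$, then $g(x+\delta)<0$ and the terms decay geometrically. Suppose that $g'(x)=0$, and let $m=\lceil C(1+j)^2\rceil$ with $C$ large. By assertion 2, \eqref{eq:add} and \eqref{eq:markov}, whenever $S_n\geq-j$ we have $S_{n+m}>b$ with conditional probability at least $c$. The mean number of times $n<H_b$ with $S_n\geq-j$ is therefore at most $m/c$. The series is bounded by $C\sum_{j\geq0}(1+j)^2e^{-\delta j}$.
\end{proof}

\section{Proof of the classification}\label{s:proof}
\subsection{The characteristic exponent of a recurrent walk}

\begin{prop}\label{p:net}
Let $r\in\mathbb R$ satisfy $g(x)>rx$ for all $x\in[0,1]$. Then the network with conductances $\pi(v)e^{-r|v|}$ is almost surely transient.
\end{prop}

\begin{proof}
In this proof, $R$ and $I$ refer to the new conductances. Let $x$ minimise $g(x)-rx$ on $[0,1]$, let $3\delta>0$ be the minimum, and put $m=g'(x)-r$. We have $m=0$ if $0<x<1$, $m\geq0$ if $x=0$, and $m\leq0$ if $x=1$. In all cases $-xm=m^-:=\max(-m,0)$. Let
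\[\A=\big\{v:\ \big|\log\xi[u]-|u|g'(x)\big|\leq b+\delta|u|\text{ for all }u\leq v\big\}.\]
By lemma \ref{l:ray}, we can fix $b$ so that $\Q_x(V_n\in\A)\geq1/2$ for all $n$. For $u\in\A\cap\V_k$,
\[W_x(u)\leq Ce^{-k(m^-+2\delta)},\qquad1+R(u)\leq Ce^{k(m^-+\delta)}.\]
Lemma \ref{l:two} gives $\E|\mu|\geq c$ and $\E[|\mu|^2+I(\mu)]\leq C$, uniformly in $n$. By the Paley--Zygmund and Markov inequalities and \eqref{eq:flow}, the effective conductance to level $n$ is at least $c$ with probability at least $c$. It decreases with $n$, so the network is transient with positive probability.

For each $n$, the network is transient if and only if its restriction to some cone $\V(u)$, $u\in\V_n$, is transient. By \eqref{eq:quasi}, this depends only on the environment in these cones. Transience is thus a tail event.
\end{proof}

Recurrence and lemma \ref{l:elec} give $\cC_n\to0$. So proposition \ref{p:net} cannot apply with $r=0$, and we may define
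\[\alpha=\min\{x\in[0,1]:g(x)\leq0\}.\]
We have $g(\alpha)=0$ and $g'(\alpha)\leq0$. Since $\xi[v]\geq\epsilon^{|v|}$, we also have $\alpha\geq\log d/\log(1/\epsilon)$.

\subsection{Return to finite trees}\label{ss:finite}

\begin{prop}\label{p:finite}
If the walk is recurrent, then $f_n(x)\asymp e^{ng(x)}$ for $x\in[0,3]$. In particular $\rho=e^g$ on this interval, and $\lambda\leq1$.
\end{prop}

\begin{proof}
We may assume $n>4L$. Fix $w\in\V_{n-L}$, and let $U\subset\B_n$ be the set of vertices within distance $L$ of the path from $\emptyset$ to $w$. Let $q$ and $q_n$ be the kernels of the chains $p$ and $p^{\B_n}$ watched on $U$. Their invariant measures are the restrictions of $\pi$ and $\pi_n$. The complement of the path is a disjoint union of cones $\V(b)$, and a move from or to a vertex outside $U$ cannot touch the path. So each excursion out of $U$ starts and ends in the same cone, and $q,q_n$ are admissible.

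We compare their rows. At most $K$ vertices of $U$ have level above $n-4L$. From any other vertex of $U$, the two chains have the same first step. It remains to compare their entrance laws in $U$ from a vertex $z\in\V(b)\setminus U$ with $\dist(z,b)\leq2L$, where $j=|b|\leq n-4L$.

Fix $y\in U$. For $u\in\V(b)\cap\B_n$, let $h(u)$ be the probability that the chain $p^{\B_n}$ started at $u$ enters $U$ at $y$. Extend $h$ to $\V(b)$ by $h(u)=h(u|_n)$. On $\V(b)\setminus U$ we have $ph=h$, except at levels strictly between $n-L$ and $n+L$. At those levels, $u$ and all its possible successors lie in the cone of $u|_{n-2L}$. Lemma \ref{l:holder} for $p^{\B_n}$ then gives $|ph(u)-h(u)|\leq K\theta^{n-j}$. By \eqref{eq:green}, the chain $p$ started at $z$ visits $u$ on average at most $K\pi(u)/\pi(b)$ times before entering $U$. By Dynkin's formula, the two probabilities of entering at $y$ differ by at most
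\[K\theta^{n-j}\sum_{v\in\V_n\cap\V(b)}\xi[b;v].\]
Lemma \ref{l:pert} and \eqref{eq:quasi} now give
\begin{equation}\label{eq:trunc}
\Big|\log\frac{\pi_n(w)}{\xi[w]}\Big|\leq K+K\sum_{j=1}^{n-4L}\Delta_j,\qquad
\Delta_j=\min\Big\{1,\ \theta^{n-j}\sum_b\sum_{v\in\V_n\cap\V(b)}\xi[b;v]\Big\},
\end{equation}
where $b$ runs over the siblings of $w|_j$.

For $w=V_{n-L}$, the variable $\Delta_j$ is a function of the $j$-th slab. Since $\min(1,t)\leq t^\alpha$, the map $t\mapsto t^\alpha$ is subadditive and $g(\alpha)=0$, we have $\bar\E(\Delta_j\mid\cG_{j-1})\leq K\theta^{\alpha(n-j)}$. By \eqref{eq:markov} the same bound holds under $\Q_x$. As $0\leq\Delta_j\leq1$ and $\alpha\geq1/K$, successive conditioning bounds $\Q_x[\exp(K\sum_j\Delta_j)]$ from above, uniformly in $n$. Jensen's inequality bounds $\Q_x[\exp(-K\sum_j\Delta_j)]$ from below. Finally $f_n(x)\asymp\E\sum_{w\in\V_{n-L}}\pi_n(w)^x$, and we conclude by \eqref{eq:trunc} and \eqref{eq:one}.
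\end{proof}

\subsection{Ergodicity for $\alpha<1$ and null recurrence for $\alpha=1$}

For $b>0$, let $\A_b=\{v:\xi[u]\leq e^b\text{ for all }u\leq v\}$.

\begin{prop}\label{p:erg}
If $\alpha<1$, then $\pi(\V)<\infty$ almost surely.
\end{prop}

\begin{proof}
By \eqref{eq:one} and lemma \ref{l:ray},
\[\E\sum_{v\in\A_b}\xi[v]\asymp\sum_n\Q_\alpha\big[e^{(1-\alpha)S_n};\,n<H_b\big]<\infty.\]
By \eqref{eq:sup}, almost surely $\A_b=\V$ for some integer $b$.
\end{proof}

\begin{prop}\label{p:null}
If $\alpha=1$, then $\pi(\V)=\infty$ almost surely.
\end{prop}

\begin{proof}
Let $b$ exceed by $1$ the constant in \eqref{eq:add}, and put $\ell_N=\max_a\Q_{1,a}[\min(H_b,N)]$. Define $\sigma_0=0$ and $\sigma_{j+1}=\inf\{k>\sigma_j:S_{\sigma_j,k}>b\}$. Then $S$ increases by more than $1$ between consecutive finite $\sigma_j$. By \eqref{eq:markov}, for every root colour,
\begin{equation}\label{eq:ladder}
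\Q_1[\min(H_t,N)]\leq K(1+t)\,\ell_N\qquad(t\geq0).
\end{equation}
Since $S_n/n\to g'(1)\leq0$, we have $H_t/t\to\infty$ almost surely. By Fatou's lemma, \eqref{eq:ladder} forces $\ell_N\to\infty$.

Let $Z_N=\sum_{v\in\A_b,\,|v|<N}\xi[v]$. By \eqref{eq:one}, $\E_aZ_N\asymp\ell_N$ for a colour $a$ attaining the maximum. For the second moment, split pairs of vertices at their last common ancestor $u$, as in lemma \ref{l:two}. If $v\geq ui$ belongs to $\A_b$, then $\log\xi[ui;\cdot]$ stays below $K+b-\log\xi[u]$ between $ui$ and $v$. By \eqref{eq:one} and \eqref{eq:ladder}, the sum of $\xi[ui;v]$ over the vertices $v$ of level less than $N$ with the latter property has conditional mean at most $K(1+b-\log\xi[u])\ell_N$. Given the environment outside $\V(u)$, these sums are independent for different $i$. Since $\ell_N\geq1$, pairs in which one vertex is $u$ itself obey the same bound. Therefore, by lemma \ref{l:ray},
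\[\E_aZ_N^2\leq K\ell_N^2\sum_n\Q_1\big[e^{S_n}(1+b-S_n)^2;\,n<H_b\big]\leq C\ell_N^2.\]
It follows that $\PP_a(\pi(\V)\geq c\,\ell_N)\geq c$. One colour $a$ attains the maximum for infinitely many $N$, and for this colour $\PP_a(\pi(\V)=\infty)>0$. By \eqref{eq:quasi} this is a tail event, so it has probability one. Whatever the root colour, the tree contains a cone of colour $a$, and the result follows from \eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of theorems \ref{th:class} and \ref{th:finite}]
Here we make no assumption on the type. By corollary \ref{co:01} and propositions \ref{p:trans} and \ref{p:finite}, the walk is transient if and only if $\lambda>1$. In the transient case $\min_{[0,1]}f_n\to\infty$. In the recurrent case $f_n(x)\asymp\rho(x)^n$, so that $f_n(\alpha)\leq K_0$ for all $n$. This proves theorem \ref{th:finite}.

If $\lambda<1$, then $\alpha<1$. If $\lambda=1$ and $\rho'(1)>0$, then again $\alpha<1$, because $g'(\alpha)\leq0$. If $\lambda=1$ and $\rho'(1)\leq0$, then $g$ vanishes on $[\alpha,1]$. As $g(0)>0$ and $g$ is affine or strictly convex, this forces $\alpha=1$. Propositions \ref{p:erg} and \ref{p:null} complete the proof.
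\end{proof}

\section{Some further results stemming from the chaos}\label{s:displ}
\subsection{Displacement of the walk}\label{ss:displ}

We prove theorem \ref{th:displ}. The case $\lambda>1$ is proposition \ref{p:speed}, so let the walk be recurrent. Decomposing it into excursions from the root gives
\begin{equation}\label{eq:tau}
P_\emptyset(\tau_n\leq t)\leq t\beta_n,\qquad E_\emptyset\tau_n\leq\pi(\B_n)/\beta_n.
\end{equation}
Moreover $\pi(\B_n)\leq n^{1+o(1)}$ almost surely. This is clear if $\alpha<1$. If $\alpha=1$, it follows from $\E\pi(\B_n)\leq Kn$ and the Borel--Cantelli lemma along powers of $2$. Together with lemma \ref{l:elec}, we get almost surely
\begin{equation}\label{eq:logtau}
\log\tau_n=-\log\cC_n+O(\log n).
\end{equation}

\begin{proof}[The case $\lambda<1$]
For $x\in\,]0,1]$ we have $\E\cC_n^x\leq\E[\pi(\V_n)^x]\leq Ke^{ng(x)}$. Hence $\limsup n^{-1}\log\cC_n\leq\gamma$. For $r<\gamma$, proposition \ref{p:net} applies. On $\B_n$, the conductances $\pi(v)$ are at least $e^{rn}$ times those of that proposition, so $\inf_ne^{-rn}\cC_n>0$. By \eqref{eq:logtau}, $n^{-1}\log\tau_n\to|\gamma|$, which is assertion 1.
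\end{proof}

Both critical regimes use the same cutset. Given $t>0$, call $u\neq\emptyset$ a \emph{bottleneck} if $\xi[u;v]>e^t$ for some $v\geq u$. This event is independent of $\xi[u]$. Every path to level $n$ meets either a bottleneck of $\B_n$, or a vertex of $\V_n$ with no bottleneck among its ancestors. The conductance $\cC_n$ is at most the $\pi$-mass of these two sets. Raise this bound to the power $\alpha$ and use \eqref{eq:one} and \eqref{eq:sup}. For any $x>0$ with $g(x)\leq0$, we obtain
\begin{equation}\label{eq:cutset}
\E\cC_n^\alpha\leq Kne^{-xt}+K\,\Q_\alpha\big(S_{j,k}\leq t\text{ for all }1\leq j\leq k\leq n\big).
\end{equation}

\begin{proof}[The case $\lambda=1$, $\rho'(1)\geq0$]
Here $g'(\alpha)=0$. Indeed, either $\alpha$ is an interior minimum of $g$ on $[0,1]$, or $\alpha=1$ and $0\leq g'(1)\leq0$. Let $m=\lceil n^{2/3}\rceil$ and cut the ray into blocks of length $m$. By lemma \ref{l:ray} and \eqref{eq:markov}, each block has $S_{j,j+m}\geq\sqrt m$ with conditional probability at least $c$. Taking $t=\sqrt m/2$ and $x=\alpha$ in \eqref{eq:cutset} gives $\E\cC_n^\alpha\leq C\exp(-cn^{1/3})$. So almost surely $\cC_n\leq\exp(-cn^{1/3})$ for large $n$.

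For the converse, let $\A=\{v:|\log\xi[u]|\leq3A\sqrt m\text{ for all }u\leq v\}$. In each block, require the event in assertion 2 of lemma \ref{l:ray}, with the sign opposite to that of the current value of $S$. By \eqref{eq:add}, for large $n$ this keeps $|S|$ below $\frac32A\sqrt m$ at the ends of the blocks, and below $3A\sqrt m$ throughout. Thus $\Q_\alpha(V_n\in\A)\geq\exp(-Cn^{1/3})$. On $\A$ we have $W_\alpha\leq\exp(Cn^{1/3})$, so lemma \ref{l:two} with $\phi=1$ gives
\[\PP(\A\cap\V_n\neq\varnothing)\geq\frac{(\E|\mu|)^2}{\E|\mu|^2}\geq\exp(-Cn^{1/3}).\]
Apply this in the $d^k$ independent cones of level $k=\lceil C'n^{1/3}\rceil$, with $C'$ large. By the Borel--Cantelli lemma, for all large $n$ there is a path from the root to level $n$ along which $\pi\geq\exp(-Cn^{1/3})$. Hence $\cC_n\geq\exp(-Cn^{1/3})$. Assertion 2 now follows from \eqref{eq:logtau}.
\end{proof}

In the remaining case, $\alpha=1$ and $g<0$ on $]1,\kappa[$. Put $\nu=1/(\kappa-1)\geq1$.

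\begin{lemm}\label{l:poly}
Assume $\lambda=1$ and $\rho'(1)<0$. Then $\E\cC_n\leq n^{-\nu+o(1)}$. Moreover, for every $\delta>0$, almost surely for all large $n$ there is a measure $\mu_n\leq\pi$ on $\V_n$ with
\[|\mu_n|\geq n^{-\delta}\qquad\text{and}\qquad I(\mu_n)\leq n^{\nu+\delta}|\mu_n|^2.\]
\end{lemm}

\begin{proof}
If $\kappa=2$, the test function $\max(1-|v|/n,0)$ gives $\E\cC_n\leq K/n$. If $\kappa<2$, then $g(\kappa)=0$ and $g'(\kappa)>0$. By lemma \ref{l:ray}, $\Q_\kappa(H_t\leq Ct)\geq1/2$ for large $t$. Since $S_{H_t}\leq t+K$, \eqref{eq:tilt} gives $\Q_1(H_t\leq Ct)\geq ce^{-(\kappa-1)t}$. Using \eqref{eq:markov} on blocks of length $\lceil Ct\rceil$, we bound the probability in \eqref{eq:cutset} by $C\exp(-cnt^{-1}e^{-(\kappa-1)t})$. The first claim follows by taking $x=\kappa$ and $e^{(\kappa-1)t}=n/(\log n)^3$, since $\kappa\nu=1+\nu$.

For the second claim, let $\A$ be the set of $v$ such that $\xi[u]\leq B$ and $\xi[u;u']\leq Bn^\nu$ for all $u\leq u'\leq v$. By \eqref{eq:tilt}, $\Q_1(H_t<\infty)\leq Ke^{-(\kappa-1)t}$. With \eqref{eq:markov} and a union bound, this gives $\Q_1(V_n\notin\A)\leq KB^{1-\kappa}\leq1/2$ for a large constant $B$. For $y\in\,]1,\kappa[$ and $M>0$,
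\[\Q_1\big[e^{S_{j,k}};\,e^{S_{j,k}}\leq M\big]\leq M^{2-y}\,\Q_1\big[e^{(y-1)S_{j,k}}\big]\leq KM^{2-y}e^{(k-j)g(y)}.\]
Let $\tilde R$ and $\tilde I$ be defined like $R$ and $I$, with $\xi[\cdot]$ in place of $\pi$. Then $\tilde R$ is adapted and $W_1(V_k)\tilde R(V_k)\leq K\sum_{j\leq k}e^{S_{j,k}}$. Lemma \ref{l:two}, with $\phi=1$ and with $\phi=\tilde R$, gives
\[\E|\mu|\geq c,\qquad\E|\mu|^2\leq C,\qquad\E\tilde I(\mu)\leq Cn^{1+\nu(2-y)}.\]
Since $1+\nu(2-\kappa)=\nu$, we can choose $y$ so that, with probability at least $c$, both $|\mu|\geq c$ and $\tilde I(\mu)\leq Cn^{\nu+\delta/2}$.

Apply this, with $n-k$ in place of $n$, in the independent cones of level $k=\lceil\sqrt{\log n}\,\rceil$. As $(1-c)^{d^k}$ is summable in $n$, almost surely for all large $n$ the event occurs in some cone $\V(u)$. Multiply the measure found there by $\pi(u)/K$ to obtain $\mu_n\leq\pi$. The quantities $\pi(u)$, $1/\pi(u)$ and $R(u)$ are at most $n^{o(1)}$, so $\mu_n$ has the required properties.
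\end{proof}

\begin{proof}[The case $\lambda=1$, $\rho'(1)<0$]
We must show that $\tau_n=n^{1+\nu+o(1)}$. By monotonicity we may restrict $n$ to powers of $2$. Lemma \ref{l:poly}, \eqref{eq:flow} and lemma \ref{l:elec} give $\beta_n=n^{-\nu+o(1)}$ almost surely. The upper bound on $\tau_n$ then follows from \eqref{eq:tau}.

For the lower bound, fix a small $\delta>0$. Let $m$ be large, $z=1-m^{-1-\nu}$, $M>m$, and $h(v)=E_v[z^{T_\emptyset};T_\emptyset<\tau_M]$. Since $h=z\,ph$ at the levels $1,\ldots,M-1$,
\[1-E_\emptyset\big[z^{T^+};T^+<\tau_M\big]=z\,\cE(h,h)+(1-z)\sum_v\pi(v)h(v)^2.\]
If the $\mu_k$-average of $h$ is at most $1/2$ for some $k\in[m/2,m]$, then the first term on the right is at least $cm^{-\nu-\delta}$, by \eqref{eq:coerc} and \eqref{eq:flow}. Otherwise $\sum_v\pi(v)h(v)^2\geq cm^{1-\delta}$, and the second term is at least $cm^{-\nu-\delta}$. Letting $M\to\infty$, we get $E_\emptyset z^{T^+}\leq1-cm^{-\nu-\delta}$. So the probability that the first $N$ excursions from the root take a total time at most $m^{1+\nu}$ is bounded by $4\exp(-cNm^{-\nu-\delta})$.

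Take $N=\lfloor n^{\nu-2\delta}\rfloor$ and $m=\lfloor n^{1-4\delta}\rfloor$. The last probability is at most $4\exp(-cn^\delta)$. The probability that one of these excursions reaches level $n$ is at most $N\beta_n\leq n^{-\delta}$ for large $n$. Both bounds are summable along powers of $2$. Hence eventually $\tau_n\geq m^{1+\nu}$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Free groups}

\begin{proof}[Proof of corollary \ref{co:free}]
Let $d+1\geq4$ be the degree of the Cayley tree. Colour each reduced word of length at least $L$ by its last $L$ letters, and number the $d$ letters that may follow a given letter. Each cone of level at least $L$ then becomes a copy of $\V$, with a regular colouring ($N_0=L+1$), and the jumps become moves along geodesics. Our assumptions hold in these cones.

Suppose that this model on $\V$ is recurrent. The proof of lemma \ref{l:cut} applies unchanged to the Cayley tree, so the walk on $\mathbb F$ is recurrent. Let $\pi$ be its invariant measure and $o$ the identity. By uniqueness of $\pi$ and translation invariance of the environment, $\pi(y^{-1})/\pi(o)$ has the same law as $\pi(o)/\pi(y)$. Pairing $y$ with $y^{-1}$ and using $t+1/t\geq2$, we obtain
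\[\E\sum_{|y|=n}\big(\pi(y)/\pi(o)\big)^\alpha\geq d^n.\]
But lemma \ref{l:cut} and \eqref{eq:g} bound the left side by $Ce^{ng(\alpha)}=C$, a contradiction.

The model on $\V$ is therefore transient. Testing the record times beyond level $L$, as in proposition \ref{p:speed}, we find almost surely a regeneration time. After it, the walk is a walk on $\V$ conditioned on $D=\infty$, to which the proof of that proposition applies.
\end{proof}

\subsection{Some open problems}

When $\lambda=1$, $\rho(1)=1$ and $\rho(2)<1$, it is natural to expect an invariance principle for $|X_n|$, as in the reversible result of \cite{F}. Our estimates lose constant factors and give only the exponent $1/2$. It also remains to find the constant in the $(\log n)^3$ regime, and to replace uniform ellipticity by moment conditions.

Finally, proposition \ref{p:finite} uses recurrence to show that the leaves of $\B_n$ have little influence far from level $n$. In the transient phase we do not know whether this remains true, nor whether the lower limit in \eqref{eq:def} is a limit. A failure would be a second phase transition, with no counterpart for nearest neighbour walks.

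{\small
\begin{thebibliography}{99}
\bibitem{A} E. A\"id\'ekon. Transient random walks in random environment on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 142 (2008), 525--559.
\bibitem{ABDS} S. Athreya, A. Bandyopadhyay, A. Dasgupta and N. Sahasrabudhe. S.L.L.N. and C.L.T. for random walks in i.i.d.\ random environment on Cayley trees. arXiv:2001.09628.
\bibitem{BG} E. Bolthausen and I. Goldsheid. Recurrence and transience of random walks in random environments on a strip. \emph{Comm. Math. Phys.} 214 (2000), 429--447.
\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves. Decay of correlations for non H\"olderian dynamics. A coupling approach. \emph{Electron. J. Probab.} 4 (1999), no.~3.
\bibitem{CMP} F. Comets, M. Menshikov and S. Popov. Lyapunov functions for random walks and strings in random environment. \emph{Ann. Probab.} 26 (1998), 1433--1445.
\bibitem{D} Y. Derriennic. Marche al\'eatoire sur le groupe libre et fronti\`ere de Martin. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 261--276.
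\bibitem{F} G. Faraud. A central limit theorem for random walk in a random environment on marked Galton--Watson trees. \emph{Electron. J. Probab.} 16 (2011), 174--215.
\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012), 621--660.
\bibitem{GMMP} A. S. Gairat, V. A. Malyshev, M. V. Menshikov and K. D. Pelikh. Classification of Markov chains describing the evolution of random strings. \emph{Russian Math. Surveys} 50 (1995), 237--255.
\bibitem{GL} A. Gaudilli\`ere and C. Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Probab. Theory Related Fields} 158 (2014), 55--89.
\bibitem{HS1} Y. Hu and Z. Shi. A subdiffusive behaviour of recurrent random walk in random environment on a regular tree. \emph{Probab. Theory Related Fields} 138 (2007), 521--549.
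\bibitem{HS2} Y. Hu and Z. Shi. Slow movement of random walk in random environment on a regular tree. \emph{Ann. Probab.} 35 (2007), 1978--1997.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976), 131--145.
\bibitem{K} E. S. Key. Recurrence and transience criteria for random walk in a random environment. \emph{Ann. Probab.} 12 (1984), 529--560.
\bibitem{Ly} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.
\bibitem{LP} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992), 125--136.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.
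\bibitem{MP} M. Menshikov and D. Petritis. Random walks in random environment on trees and multiplicative chaos. arXiv:math/0112103.
\bibitem{MPP} M. Menshikov, D. Petritis and S. Popov. Bindweeds or random walks in random environments on multiplexed trees and their asymptotics. arXiv:math/0312298.
\bibitem{MPV} M. Menshikov, D. Petritis and S. Volkov. Random environment on coloured trees. \emph{Bernoulli} 13 (2007), 966--980.
\bibitem{SZ} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27 (1999), 1851--1869.
\end{thebibliography}}
\end{document}
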